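\documentclass[amsfonts,amsmath,prd,preprint,nofootinbib,a4paper]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Lm}{\mathcal{L}_{m}}
\newcommand{\re}{\rho_{\rm eff}}
\newcommand{\pe}{p_{\rm eff}}

\begin{document}

\title{Removing the matter-Lagrangian ambiguity from arbitrary curvature--matter couplings, with applications to compact stars and cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a gravitational action contains the energy-momentum tensor, the fluid Lagrangians $\Lm=p$ and $\Lm=-\rho$ give different field equations. Recent proposals make them agree by prescribing the second metric derivative of $\Lm$. We prove that the relations behind these proposals are not integrable, however the four-velocity is varied, and we remove the ambiguity in the action itself. For any coupling built from the curvature, the energy-momentum tensor and their derivatives, we give an action whose solutions are exactly the same for all equivalent matter Lagrangians, for fluids and fields alike. It agrees with the usual action to first order in the coupling. Conversely, every action with this independence property can be brought to our form. For algebraic matter couplings we also find all cases in which the two usual fluid actions agree: the coupling is constant along the equation of state, or both the coupling and the pressure are affine in $\rho$. In the new formulation, $f(R,T)=R+2\chi T$ has the compact stars of general relativity with a rescaled Newton constant, for every equation of state. We also obtain the expansion history of energy-momentum squared gravity in closed parametric form.
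\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

General relativity (GR) describes gravity accurately from the laboratory to merging black holes. Its singularities in the ultraviolet, and the cosmological constant problem in the infrared, nevertheless motivate a search for extensions. One family of extensions puts the energy-momentum tensor $T^{\mu\nu}$ into the gravitational action. It includes $f(R,T)$ gravity \cite{Harko}, energy-momentum squared gravity (EMSG) \cite{Katirci}, couplings to the Ricci tensor \cite{HaghaniP,Odintsov}, and couplings to the Einstein tensor \cite{Asimakis}.

The field equations of these models contain $\delta^2\Lm/\delta g^{\mu\nu}\delta g^{\alpha\beta}$. This quantity depends on which variables are held fixed, so two Lagrangians that describe the same matter in GR need not define the same modified theory. Akarsu et al.\ \cite{Akarsu} computed it for $\Lm=p$ and $\Lm=-\rho$, and showed that dropping it forfeits the action principle. B\"ohmer and Al-Nasrallah \cite{Boehmer1} derived the $f(R,T)$ equations from the complete fluid actions of Schutz \cite{Schutz} and Brown \cite{Brown}. The two actions were shown to be inequivalent in $f(R,\Lm)$ gravity in Ref.~\cite{Boehmer2}.

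Three proposals aim at equations that do not depend on $\Lm$. Haghani, Harko and Shahidi \cite{HHS} impose the first variations of $p$ and of $\rho$ together and differentiate again. Jayawiguna and Sulaksono \cite{JS} do so with a different variation of the four-velocity, and find that $p$ and $-\rho$ give the same equations in the four classes listed above. Pham Van Ky \cite{Ky} varies the fluid tensor directly at fixed particle number. All three are rules for varying a perfect fluid. We shall see that the first two cannot come from a matter Lagrangian, and that the third amounts to choosing Brown's action.

In this work we obtain the independence sought in Ref.~\cite{JS} from an action, for all couplings and all equivalent matter Lagrangians, and we prove a converse (Theorem~\ref{main}). We also determine exactly when the usual actions agree for algebraic matter couplings, even if the fluid variables may be relabelled (Theorem~\ref{rigid}).

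Our tool is to treat the stress, and the metric seen by matter, as independent fields. This idea is old: it is the Hu--Washizu principle of elasticity \cite{Washizu}. Auxiliary metrics also represent $T\bar T$-like deformations of matter theories \cite{Tolley,Morone,Ran,Li}, resum certain linear couplings to $T^{\mu\nu}$ \cite{Beltran}, and relate Palatini theories to GR \cite{Afonso}. Stress-tensor flows are known to preserve electromagnetic duality \cite{Ferko}, and eliminating auxiliary gravitational fields is known to generate terms in $T^{\mu\nu}$ \cite{Pani}. To our knowledge, the application to arbitrary curvature and derivative couplings, the converse, and the two obstructions of Section~\ref{sec2} are new.

Section~\ref{sec2} introduces the models and measures their ambiguity. Section~\ref{sec3} gives the new action. Sections~\ref{sec4} and \ref{sec5} treat compact stars and cosmology, and Section~\ref{sec6} concludes. The proofs are in Appendices~\ref{appA}--\ref{appC}. We use $G=c=1$ and signature $(-,+,+,+)$. Fields are smooth and variations have compact support.

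\section{The modified gravity models}
\label{sec2}

Let $L(g,\psi)=\sqrt{-g}\,\Lm$ depend on matter fields $\psi$ and their derivatives. As in Refs.~\cite{Akarsu,HHS,JS}, it contains no derivatives of the metric. The usual action, which we call the old prescription, is
\begin{equation}
\label{old}
S_{\rm old}=I\big[g,T[g,\psi]\big]+\int d^4x\,L(g,\psi),\qquad
T^{\mu\nu}[g,\psi]=\frac{2}{\sqrt{-g}}\frac{\partial L}{\partial g_{\mu\nu}} .
\end{equation}
Here $I=\int d^4x\sqrt{-g}\,f/16\pi$, and $f$ is any smooth scalar built from the metric, the Riemann tensor, $T^{\mu\nu}$ and finitely many covariant derivatives. It may also contain further gravitational fields $\xi$, which we usually suppress. The coupling to matter is measured by
\begin{equation}
\label{X}
X_{\mu\nu}=\frac{1}{\sqrt{-g}}\frac{\delta I}{\delta T^{\mu\nu}}\bigg|_{g}.
\end{equation}

\subsection{The four standard classes}

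Write $T=g_{\mu\nu}T^{\mu\nu}$, $\tau=T_{\mu\nu}T^{\mu\nu}$ and $P=R_{\mu\nu}T^{\mu\nu}$. The models considered in Ref.~\cite{JS} have
\begin{equation}
\label{Xlist}
\begin{aligned}
f(R,T):&\quad X_{\mu\nu}=f_Tg_{\mu\nu}/16\pi,\\
f(R,\tau):&\quad X_{\mu\nu}=f_\tau T_{\mu\nu}/8\pi,\\
f(R,T,P):&\quad X_{\mu\nu}=(f_Tg_{\mu\nu}+f_PR_{\mu\nu})/16\pi,\\
f(R,TG,TGD):&\quad X_{\mu\nu}=\alpha G_{\mu\nu}-2\beta g_{\mu\nu}G^{\gamma\delta}\nabla_\gamma\nabla_\delta T .
\end{aligned}
\end{equation}
The last line refers to $f=f(R)+16\pi G_{\mu\nu}(\alpha T^{\mu\nu}+\beta\nabla^\mu T\nabla^\nu T)$. The second derivative of $\Lm$ enters their field equations through
\begin{equation}
\label{four}
\Theta_{\mu\nu}=g^{\alpha\beta}\frac{\delta T_{\alpha\beta}}{\delta g^{\mu\nu}},\quad
\theta_{\mu\nu}=\frac{\delta\tau}{\delta g^{\mu\nu}},\quad
\Gamma_{\mu\nu}=R_{\alpha\beta}\frac{\delta T^{\alpha\beta}}{\delta g^{\mu\nu}},\quad
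\Xi_{\mu\nu}=G^{\alpha\beta}\frac{\delta T_{\alpha\beta}}{\delta g^{\mu\nu}} .
\end{equation}

\subsection{The two fluid Lagrangians}

Let $n$ be the number density, $s$ the entropy per particle, $W=\rho+p$, and $h=W/n$. We assume $W>0$ and $c_s^2=(\partial p/\partial\rho)_s>0$ unless stated otherwise. The Lagrangians of Brown and Schutz are
\begin{equation}
\label{fluids}
L_\rho=-\sqrt{-g}\,\rho(n,s)+J^\mu v_\mu,\qquad L_p=\sqrt{-g}\,p(h,s),
\end{equation}
where $v_\mu=\partial_\mu\varphi+s\,\partial_\mu\vartheta+\beta_A\partial_\mu\alpha^A$ is built from scalar potentials. In $L_\rho$, the field $J^\mu=\sqrt{-g}\,nu^\mu$ defines $n$ and $u^\mu$. In $L_p$, the relation $v_\mu=-hu_\mu$ defines $h$ and $u^\mu$.

The $J^\mu$ equation of $L_\rho$ is exactly $v_\mu=-hu_\mu$. It fixes $J^\mu$ algebraically, and substituting the solution turns $L_\rho$ into $L_p$. On any given metric, the two Lagrangians therefore have the same fluid solutions and the same $T^{\mu\nu}=Wu^\mu u^\nu+pg^{\mu\nu}$. Their first variations are
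\begin{equation}
\label{first}
\frac{\partial p}{\partial g^{\mu\nu}}=-\frac W2u_\mu u_\nu,\qquad
\frac{\partial\rho}{\partial g^{\mu\nu}}=\frac W2(g_{\mu\nu}+u_\mu u_\nu).
\end{equation}
The first holds at fixed $(v_\mu,s)$ and the second at fixed $(J^\mu,s)$. References~\cite{HHS,JS} use both in a single differentiation. No choice of variables permits this.

\begin{proposition}
\label{noint}
Let $\rho$, $p$ and a unit timelike vector $u^\mu$ be smooth functions of the metric at a point, on an open set of metrics. If both relations \eqref{first} hold on that set, then $\rho+p=0$.
\end{proposition}

The proof, in Appendix~\ref{appA}, assumes no equation of state (EoS) and no rule for $\delta u^\mu$. The failure is visible in the second derivative of $p$ proposed in Ref.~\cite{JS}, namely $-\frac14Wu_\mu u_\nu(g_{\alpha\beta}+2u_\alpha u_\beta)$, which is not symmetric under $(\mu\nu)\leftrightarrow(\alpha\beta)$. The variations in Ref.~\cite{Ky} are integrable, but up to signature they are those of $L_\rho$, given in Eq.~\eqref{varB}.

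\subsection{The size of the ambiguity}

Define
\begin{equation}
\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu,\quad
C^{\mu\nu}=u^\mu u^\nu+c_s^2\Delta^{\mu\nu},\quad
x=C^{\mu\nu}X_{\mu\nu},\quad y^\mu=\Delta^{\mu\alpha}X_{\alpha\beta}u^\beta .
\end{equation}
Let $\mathcal E^{\mu\nu}=2(-g)^{-1/2}\delta S_{\rm old}/\delta g_{\mu\nu}$. For the same metric and fluid state, Appendix~\ref{appA} gives
\begin{equation}
\label{diffE}
\mathcal E_p^{\mu\nu}-\mathcal E_\rho^{\mu\nu}
=W\left(\frac{x}{c_s^2}\,C^{\mu\nu}-4u^{(\mu}y^{\nu)}\right).
\end{equation}
The two metric equations thus coincide exactly when $x=0$ and $y^\mu=0$.

Part of this difference is only a relabelling of the fluid. Put $I=I_0[g]+\lambda I_1[g,T]$, so that $X_{\mu\nu}=O(\lambda)$. Eliminating $J^\mu$ order by order gives
\begin{equation}
\label{diffS}
S_{\rm old}[L_\rho]=S_{\rm old}[L_p]+\frac12\int d^4x\sqrt{-g}\,W\left(\frac{x^2}{c_s^2}-4y_\mu y^\mu\right)+O(\lambda^3).
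\end{equation}
The two theories agree at first order, as the thermodynamic theorem of small increments \cite{LL} would suggest.

To decide whether the remainder is physical, take $f=R+16\pi\lambda F$, with $F$ an algebraic scalar of $T^\mu{}_\nu$, and an isentropic fluid. Then $p$ and $F$ are functions of $\rho$, and a prime denotes $d/d\rho$. The coupling replaces $\rho(n)$ by $\rho-\lambda F$ in $L_\rho$, and $p(h)$ by $p+\lambda F$ in $L_p$. Each theory is therefore GR with an effective fluid, as is well known \cite{Fisher,Akarsu,Boehmer1}. Using $n\,d/dn=W\,d/d\rho$ and $h\,d/dh=(W/c_s^2)\,d/d\rho$, one finds
\begin{align}
\label{effB}
L_\rho:&\qquad \re=\rho-\lambda F, & \pe&=p+\lambda(F-WF'),\\
\label{effS}
L_p:&\qquad \re=\rho-\lambda\left(F-WF'/c_s^2\right), & \pe&=p+\lambda F .
\end{align}
The function $\pe(\re)$ can be read off from the Einstein tensor. No relabelling of the fluid can change it.

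\begin{theorem}
\label{rigid}
Let $p(\rho)$ and $F(\rho)$ be smooth near a compact interval $K$ of positive length, with $W>0$ and $p'>0$. Suppose that on $K$ either (i) $F$ is constant, or (ii) both $p$ and $F$ are affine in $\rho$. Then, for $\rho\in K$, Eqs.~\eqref{effB} and \eqref{effS} obey the same effective EoS. In every other case there is a $\lambda_0>0$ such that, for each $\lambda$ with $0<|\lambda|<\lambda_0$, the two functions $\pe(\re)$ differ on $K$.
\end{theorem}

The proof is in Appendix~\ref{appB}. For $F=T$, the two actions agree precisely when the sound speed is constant. For $F=\tau$ with $\rho>0$ and $p\geq0$ they never agree, because $\tau=\rho^2+3p^2$ is increasing, and is strictly convex when $p$ is affine. Careful variation of Eq.~\eqref{old} with $L_p$ and $L_\rho$ therefore cannot remove the ambiguity. The action has to change at second order.

\section{The Revisited Model}
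\label{sec3}

We call two matter Lagrangians \emph{equivalent} if, on every Lorentzian metric, the solutions of their matter equations yield the same set of energy-momentum tensors. This is the sense in which $L_p$ and $L_\rho$ agree in GR. It also covers invertible redefinitions of the matter fields, the addition of a divergence, and the introduction or elimination of auxiliary fields.

Given any $L$, introduce a Lorentzian metric $q_{\mu\nu}$ and a symmetric tensor density $\Pi^{\mu\nu}$ as additional matter fields, and set
\begin{equation}
\label{sharp}
L^\sharp=L(q,\psi)+\tfrac12\Pi^{\mu\nu}(g_{\mu\nu}-q_{\mu\nu}).
\end{equation}
This Lagrangian is equivalent to $L$. It is affine in $g_{\mu\nu}$, so its second derivative with respect to $g_{\mu\nu}$ vanishes identically. Its energy-momentum tensor is $\sigma^{\mu\nu}=\Pi^{\mu\nu}/\sqrt{-g}$. The new prescription is to use $L^\sharp$ in the usual action:
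\begin{equation}
\label{new}
S_{\rm new}=I[g,\sigma]+\int d^4x\left[L(q,\psi)+\tfrac12\sqrt{-g}\,\sigma^{\mu\nu}(g_{\mu\nu}-q_{\mu\nu})\right].
\end{equation}
Indices on $\sigma$ are moved with $g$. Varying $\psi$ gives the ordinary matter equations on the metric $q$. Varying $q$, $\Pi$ and $g$ gives, in turn,
\begin{align}
\label{eqq}
\sqrt{-g}\,\sigma^{\mu\nu}&=\sqrt{-q}\,T^{\mu\nu}[q,\psi],\\
\label{eqPi}
q_{\mu\nu}&=g_{\mu\nu}+2X_{\mu\nu}[g,\sigma],\\
\label{eqg}
\sigma^{\mu\nu}&=-\frac{2}{\sqrt{-g}}\frac{\delta I}{\delta g_{\mu\nu}}\bigg|_{\Pi}.
\end{align}
Any further fields obey $\delta I/\delta\xi=0$.

To state the converse, we must say which actions we compare with. A \emph{prescription} assigns to every $L$ the action
\begin{equation}
\label{presc}
\int d^4x\,L(g,\psi)+\mathcal F[g,\xi,\ell],\qquad \ell(k)=L(k,\psi)-L(g,\psi).
\end{equation}
At each point, $\ell$ is regarded as a function of a trial metric $k_{\mu\nu}$, and the functional $\mathcal F$ is the same for all matter. Thus $\mathcal F$ may contain $T^{\mu\nu}$, all higher metric derivatives of $L$, and their spacetime derivatives. Both \eqref{old} and \eqref{new} are prescriptions, the latter with $q$ and $\Pi$ counted among the $\xi$. A prescription is \emph{unambiguous} if equivalent Lagrangians always give the same set of solution metrics $g$.

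\begin{theorem}
\label{main}
(a) For every $I$, the action \eqref{new} is unambiguous. In fact, equivalent Lagrangians give exactly the same solutions $(g,\xi,q,\sigma)$.

(b) Every unambiguous prescription has the same solution metrics as \eqref{new}, with one functional $I[g,\xi,\sigma]$ that serves for all matter Lagrangians.

(c) If $I=I_0[g]+\lambda I_1[g,T]$, then $q$ and $\Pi$ can be eliminated uniquely as formal power series in $\lambda$ with local coefficients. The result is
\begin{equation}
\label{counter}
S_{\rm new}=S_{\rm old}+2\int d^4x\,X_{\mu\nu}X_{\alpha\beta}\frac{\partial^2L}{\partial g_{\mu\nu}\partial g_{\alpha\beta}}+O(\lambda^3).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appC}, which also treats explicit dependence on the value of $\Lm$. Parts (a) and (b) do not require a small coupling. Part (c) shows that the new action keeps the first-order theory on which the old actions agree. Its extra term cancels the mismatch \eqref{diffS}.

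For the four standard classes, variation at fixed $\Pi^{\alpha\beta}$ gives
\begin{equation}
\frac{\delta\sigma_{\alpha\beta}}{\delta g^{\mu\nu}}
=\tfrac12g_{\mu\nu}\sigma_{\alpha\beta}-g_{\alpha(\mu}\sigma_{\nu)\beta}-g_{\beta(\mu}\sigma_{\nu)\alpha}.
\end{equation}
Their metric equations keep the usual form, with $T_{\mu\nu}$ replaced by $\sigma_{\mu\nu}$ and the tensors \eqref{four} given by
\begin{align}
\label{Thetanew}
\Theta_{\mu\nu}&=\tfrac12g_{\mu\nu}\sigma^\alpha{}_\alpha-2\sigma_{\mu\nu},\\
\label{thetanew}
\theta_{\mu\nu}&=g_{\mu\nu}\sigma_{\alpha\beta}\sigma^{\alpha\beta}-2\sigma_\mu{}^\alpha\sigma_{\nu\alpha},\\
\Gamma_{\mu\nu}&=\tfrac12g_{\mu\nu}R_{\alpha\beta}\sigma^{\alpha\beta},\\
\Xi_{\mu\nu}&=\tfrac12g_{\mu\nu}G_{\alpha\beta}\sigma^{\alpha\beta}-2G^\alpha{}_{(\mu}\sigma_{\nu)\alpha}.
\end{align}
The system is closed by the matter equations and Eqs.~\eqref{Xlist}, \eqref{eqq} and \eqref{eqPi}. These formulas hold for mixtures, anisotropic media, scalar fields and gauge fields as well as perfect fluids. They contain no factor $1/c_s^2$, so dust causes no divergence. Matter couples minimally to $q$. Hence $T^{\mu\nu}[q,\psi]$ is conserved with respect to $q$, and dust follows its geodesics.

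One could have made $L^\sharp$ affine in $g^{\mu\nu}$ instead. By part (b), this amounts to another choice of $I$, possibly with extra fields. That freedom is the ordinary choice of a gravitational action, made once for all matter.

\section{Astrophysical Application: Quark Stars and Neutron Stars}
\label{sec4}

We take $f=R+2\chi T$, so that $\lambda=\chi/8\pi$ and $F=3p-\rho$. The metric $g$ is static and spherical, with $g_{rr}=(1-2m/r)^{-1}$.

\subsection{New Prescription}

Equation~\eqref{eqPi} gives $q_{\mu\nu}=b\,g_{\mu\nu}$ with $b=1+\chi/4\pi$, which we take to be positive. Let $\rho$ and $p$ be the density and pressure measured with $q$. Equation~\eqref{eqq} gives $\sigma^\mu{}_\nu=b\,{\rm diag}(-\rho,p,p,p)$. The metric equation is $G_{\mu\nu}=8\pi\sigma_{\mu\nu}+\chi g_{\mu\nu}\sigma^\alpha{}_\alpha-2\chi(\sigma_{\mu\nu}+\Theta_{\mu\nu})$, which Eq.~\eqref{Thetanew} reduces to
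\begin{equation}
\label{Gstar}
G^\mu{}_\nu=8\pi b\,\sigma^\mu{}_\nu=8\pi b^2\,{\rm diag}(-\rho,p,p,p).
\end{equation}
The structure equations are
\begin{equation}
\frac{dm}{dr}=4\pi b^2r^2\rho,\qquad
\frac{dp}{dr}=-\frac{(\rho+p)(m+4\pi b^2r^3p)}{r(r-2m)} .
\end{equation}
In the variables $br$ and $bm$ they are those of GR. For every EoS and central pressure, the mass and radius in the metric $g$ are therefore
\begin{equation}
\label{scale}
M=M_{\rm GR}/b,\qquad R_\star=R_{\star,\rm GR}/b .
\end{equation}

\subsection{Old Prescription ($\Lm=p$)}

Equation~\eqref{effS} gives the GR structure equations with
\begin{equation}
\re=\rho-\lambda T+\lambda W(3-c_s^{-2}),\qquad \pe=p+\lambda T .
\end{equation}

\subsection{Old Prescription ($\Lm=-\rho$)}

Equation~\eqref{effB} gives instead
\begin{equation}
\re=\rho-\lambda T,\qquad \pe=p+\lambda T-\lambda W(3c_s^2-1).
\end{equation}

\subsection{Results}

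For the MIT bag model, $\rho=3p+4\mathcal B$, the trace is constant. Both old prescriptions replace $\mathcal B$ by $(1+4\lambda)\mathcal B$, while the new one gives $(1+2\lambda)^2\mathcal B$. These quark stars fall under case (i) of Theorem~\ref{rigid} and cannot reveal the ambiguity.

Neutron-star matter has a varying sound speed, so the old prescriptions disagree. Take the polytrope $\rho=m_0n+\kappa n^2$, $p=\kappa n^2$, with $0<\lambda<1/2$. For $L_\rho$ one has $\pe=(1-2\lambda)\kappa n^2$, and the density vanishes at the surface. For $L_p$ one has $\pe=n[(1+2\lambda)\kappa n-\lambda m_0]$. This vanishes at a positive $n$, where $\re=\lambda m_0h/2\kappa>0$. The same matter is thus self-bound in one description and not in the other.

The new prescription gives Eq.~\eqref{scale} for both Lagrangians. The compactness and surface redshift take their GR values. Moreover, the Einstein tensor of $q$ satisfies $G^\mu{}_\nu[q]=8\pi b\,{\rm diag}(-\rho,p,p,p)$. Rods and clocks made of matter therefore see GR with Newton constant $b$, and $\chi$ has no further effect once that constant is measured. Fisher and Carlson \cite{Fisher} argued that such a term can be absorbed into the matter sector. Here the absorption is exact and leaves the EoS untouched. The EoS-dependent deformation of the mass--radius curve reported in Ref.~\cite{JS} does not occur.

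\section{Cosmological application}
\label{sec5}

We now take EMSG, $f=R+16\pi\alpha\tau$, with $p=w\rho$ and $ds^2=-dt^2+a^2d\vec x^{\,2}$ for the metric $g$. Each prescription gives
\begin{equation}
\label{fried}
3H^2=8\pi\re,\qquad \dot H=-4\pi(\re+\pe),
\end{equation}
where $H=\dot a/a$. GR corresponds to $\alpha=0$.

\subsection{Old Prescriptions}

With $F=\tau=(1+3w^2)\rho^2$ and $w>0$, Eqs.~\eqref{effB} and \eqref{effS} become
\begin{align}
\label{cosB}
L_\rho:&\qquad\re=\rho-\alpha\tau, & \pe&=w\rho-(1+2w)\alpha\tau,\\
\label{cosS}
L_p:&\qquad\re=\rho+(1+2/w)\alpha\tau, & \pe&=w\rho+\alpha\tau .
\end{align}
The second pair diverges in the dust limit, as noted in Ref.~\cite{Akarsu}.

\subsection{New formalism}

Equations~\eqref{eqPi} and \eqref{thetanew} give
\begin{equation}
q_{\mu\nu}=g_{\mu\nu}+4\alpha\sigma_{\mu\nu},\qquad
G_{\mu\nu}=8\pi\left(\sigma_{\mu\nu}+4\alpha\sigma_\mu{}^\gamma\sigma_{\nu\gamma}-\alpha g_{\mu\nu}\sigma_{\gamma\delta}\sigma^{\gamma\delta}\right).
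\end{equation}
Write $\sigma^\mu{}_\nu={\rm diag}(-\epsilon,\varpi,\varpi,\varpi)$. Then $g^{\mu\gamma}q_{\gamma\nu}={\rm diag}(A,B,B,B)$, where $A=1-4\alpha\epsilon$ and $B=1+4\alpha\varpi$ are positive on the branch connected to GR. Equation~\eqref{eqq} becomes
\begin{equation}
\label{AB}
\epsilon A=\sqrt{AB^3}\,\rho,\qquad \varpi B=\sqrt{AB^3}\,p,
\end{equation}
and the effective fluid is
\begin{equation}
\label{cosN}
\re=\epsilon A+\alpha(\epsilon^2+3\varpi^2),\qquad
\pe=\varpi B-\alpha(\epsilon^2+3\varpi^2).
\end{equation}
The EoS reads $B(B-1)=wA(1-A)$. For $w\geq0$ we solve it by setting $B=zA$:
\begin{equation}
\label{param}
A=\frac{z+w}{z^2+w},\quad
4\alpha\epsilon=\frac{z(z-1)}{z^2+w},\quad
4\alpha\varpi=\frac{w(z-1)}{z^2+w},\quad
4\alpha\rho=\frac{z-1}{\sqrt z\,(z+w)} .
\end{equation}
Low density corresponds to $z\to1$. Conservation with respect to $q$ gives $\rho\,(a\sqrt B)^{3(1+w)}={\rm const}$. Together with Eq.~\eqref{fried}, this determines $a(z)$ and $H(z)$ in closed form.

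\subsubsection{Dust ($w=0$)}

Here $\varpi=0$, $B=1$ and $\pe=-\alpha\epsilon^2$, with
\begin{equation}
\rho=\epsilon\sqrt{1-4\alpha\epsilon}\propto a^{-3},\qquad 3H^2=8\pi\epsilon(1-3\alpha\epsilon).
\end{equation}
For $\alpha<0$ all densities are allowed, and $H^2\propto a^{-4}$ as $a\to0$. For $\alpha>0$ the branch ends at $\epsilon=1/(6\alpha)$, where $\rho$ reaches its maximum $1/(6\sqrt3\,\alpha)$.

\subsubsection{Radiation ($w=1/3$)}

Expanding Eqs.~\eqref{AB} and \eqref{cosN} gives $\varpi=\epsilon/3-\frac{16}{9}\alpha\epsilon^2+O(\alpha^2)$ and $\re=\epsilon-\frac83\alpha\epsilon^2+O(\alpha^2)$. Hence
\begin{equation}
\pe=\tfrac13\re-\tfrac{16}{9}\alpha\re^2\left[1+\eta\,\alpha\re+O(\alpha^2)\right],
\end{equation}
with $\eta=8/3$ for either Lagrangian. The old prescriptions give the same form, with $\eta=8/3$ for $L_\rho$ and $\eta=-56/3$ for $L_p$.

\subsubsection{Vacuum energy ($w=-1$)}

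On the branch connected to GR, $\varpi=-\epsilon$ and $A=B$. Equations~\eqref{AB} and \eqref{cosN} then give de Sitter space with $3H^2=8\pi\rho/(1+4\alpha\rho)$, for $\rho>0$ and $1+4\alpha\rho>0$.

\subsection{Results}

Since $\re+\pe=\sqrt{AB^3}\,(\rho+p)$, we have $\dot H<0$ whenever $\rho+p>0$. The maximum density found above therefore limits the range of the model, and is not a bounce of $g$.

Equations~\eqref{cosB}, \eqref{cosS} and \eqref{cosN} share the leading correction
\begin{equation}
\label{sign}
\pe-w\re=-(1+w)(1+3w^2)\,\alpha\re^2+O(\alpha^2).
\end{equation}
Reference~\cite{JS} has $\re=\rho-\alpha\tau$ and $\pe=w\rho+\alpha\tau$. It pairs the density of one action with the pressure of the other, and so gives the opposite sign in Eq.~\eqref{sign}.

Its Friedmann equations can still be obtained from an unambiguous action. For $q$ near $g$, let $\phi=\frac12\ln(g^{-1}q)$ and take
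\begin{equation}
S=\int d^4x\sqrt{-g}\left(\frac{R}{16\pi}+\frac{{\rm tr}\,\phi^2}{4\alpha}\right)+\int d^4x\,L(q,\psi).
\end{equation}
Put $\Sigma^\mu{}_\nu=\sqrt{q/g}\;T^{\mu\gamma}[q,\psi]\,q_{\gamma\nu}$ and use $\delta\,{\rm tr}\,\phi^2={\rm tr}[\phi(q^{-1}\delta q-g^{-1}\delta g)]$. The $q$ equation is $\phi=-2\alpha\Sigma$, and the $g$ equation is then
\begin{equation}
G^\mu{}_\nu=8\pi\left(\Sigma^\mu{}_\nu+\alpha\,\delta^\mu_\nu\,{\rm tr}\,\Sigma^2\right).
\end{equation}
Because $\Sigma$ has the same $w$ as the fluid, these are exactly the cosmological equations of Ref.~\cite{JS}. However, eliminating $\phi$ from ${\rm tr}(\phi T)+{\rm tr}\,\phi^2/4\alpha$ gives the coupling $-\alpha\tau$ at first order. The parameter in those equations thus corresponds to an EMSG coupling of the opposite sign.

\section{Conclusion}
\label{sec6}

The dependence of curvature--matter couplings on the choice of $p$ or $-\rho$ is a relabelling at first order in the coupling. Beyond that order it is in general physical, and for algebraic matter couplings Theorem~\ref{rigid} lists all the exceptions. The action \eqref{new} removes this dependence exactly, for every coupling and every equivalent description of matter. Any other prescription that does so is of the same form. In particular, every unambiguous theory has a formulation in which all matter obeys its usual equations on a single metric $q$.

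Independence of $\Lm$ does not imply stability or agreement with experiment. Ghosts and particle-physics constraints \cite{Lacombe}, and sensitivity to sharp density gradients \cite{Pani}, must still be examined model by model. With the action \eqref{new}, the classical solutions used in such tests no longer depend on how the matter Lagrangian is written.

\appendix

\section{Variation of the fluid variables}
\label{appA}

\emph{Proof of Proposition~\ref{noint}.} Let $E^\mu{}_\nu=g^{\mu\alpha}\partial/\partial g^{\alpha\nu}$ and $D=E^\mu{}_\mu$. The operator $D$ generates rescalings of the metric. Since $E^\mu{}_\nu$ is scale invariant, it commutes with $D$. Equations~\eqref{first} give
\begin{equation}
E^\mu{}_\nu\,p=-\tfrac12Wu^\mu u_\nu,\qquad Dp=\tfrac12W,\qquad E^\mu{}_\nu W=\tfrac12W\delta^\mu_\nu .
\end{equation}
The identity $E^\mu{}_\nu Dp=DE^\mu{}_\nu\,p$ becomes
\begin{equation}
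\tfrac14W\delta^\mu_\nu=-\tfrac12\left[D(Wu^\mu)\,u_\nu+Wu^\mu\,Du_\nu\right].
\end{equation}
The matrix on the right has rank at most two. The matrix on the left has rank four unless $W=0$. $\square$

\emph{Derivation of Eq.~\eqref{diffE}.} Let $\delta g_{\mu\nu}=\gamma_{\mu\nu}$ and $\gamma_{uu}=\gamma_{\mu\nu}u^\mu u^\nu$. At fixed $J^\mu$ and $s$,
\begin{equation}
\label{varB}
\delta n/n=-\tfrac12\Delta^{\mu\nu}\gamma_{\mu\nu},\qquad \delta u^\mu=\tfrac12u^\mu\gamma_{uu}.
\end{equation}
At fixed $v_\mu$ and $s$, the relation $h^2=-g^{\mu\nu}v_\mu v_\nu$ gives $\delta h/h=\gamma_{uu}/2$. Since $c_s^2=\partial\ln h/\partial\ln n$,
\begin{equation}
\label{varS}
\delta n/n=\frac{\gamma_{uu}}{2c_s^2},\qquad
\delta u^\mu=-\gamma^\mu{}_\nu u^\nu-\tfrac12u^\mu\gamma_{uu}.
\end{equation}
Subtracting \eqref{varB} from \eqref{varS} leaves a change of the fluid state at fixed metric, with $\delta n/n=C^{\alpha\beta}\gamma_{\alpha\beta}/2c_s^2$ and $\delta u^\mu=-\Delta^{\mu\alpha}\gamma_{\alpha\beta}u^\beta$. At fixed $g$ and $s$,
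\begin{equation}
\label{dT}
\delta T^{\mu\nu}=W\left(C^{\mu\nu}\,\delta n/n+2u^{(\mu}\delta u^{\nu)}\right).
\end{equation}
The two second derivatives, evaluated on the same fluid state, therefore satisfy
\begin{equation}
\label{hess}
\left(\frac{\partial^2L_p}{\partial g_{\mu\nu}\partial g_{\alpha\beta}}-\frac{\partial^2L_\rho}{\partial g_{\mu\nu}\partial g_{\alpha\beta}}\right)\gamma_{\alpha\beta}
=\sqrt{-g}\,W\left(\frac{C^{\mu\nu}C^{\alpha\beta}}{4c_s^2}-u^{(\mu}\Delta^{\nu)\alpha}u^\beta\right)\gamma_{\alpha\beta}.
\end{equation}
The only term of $\mathcal E^{\mu\nu}$ that is not fixed by $g$ and $T^{\mu\nu}$ is $4(-g)^{-1/2}X_{\alpha\beta}\,\partial^2L/\partial g_{\alpha\beta}\partial g_{\mu\nu}$. Setting $\gamma=X$ in Eq.~\eqref{hess} gives Eq.~\eqref{diffE}.

\emph{Derivation of Eq.~\eqref{diffS}.} At fixed $g$, $v$ and $s$, expand $L_\rho/\sqrt{-g}=-\rho+nu^\mu v_\mu$ about its stationary point. Parametrize the velocity by its component $\delta u^\mu$ orthogonal to the stationary velocity. To second order,
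\begin{equation}
L_\rho=L_p+\tfrac12\sqrt{-g}\,W\left[\delta u_\mu\delta u^\mu-c_s^2(\delta n/n)^2\right].
\end{equation}
By Eq.~\eqref{dT}, the change of $I$ is $\int d^4x\sqrt{-g}\,W(x\,\delta n/n+2y_\mu\delta u^\mu)$ to the order needed. The sum is stationary at $\delta n/n=x/c_s^2$ and $\delta u^\mu=-2y^\mu$, both of order $\lambda$. Substitution gives Eq.~\eqref{diffS}.

\section{When the two old prescriptions agree}
\label{appB}

We prove Theorem~\ref{rigid}. In case (i), Eqs.~\eqref{effB} and \eqref{effS} coincide. In case (ii), write $p=c_s^2\rho+p_0$. Both pairs then give
\begin{equation}
\pe-c_s^2\re=p_0+\lambda\left[(1+c_s^2)F-WF'\right].
\end{equation}
The bracket is constant, since its derivative is $-WF''=0$.

For the converse, we use the fact that both parametrizations are linear in $\lambda$. Agreement means that one surface in $(\re,\pe,\lambda)$ space contains two families of straight lines. Set $c=\sqrt{p'}$ and
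\begin{equation}
a_1=-F,\quad b_1=F-WF',\qquad a_2=-F+WF'/c^2,\quad b_2=F .
\end{equation}
For small $\lambda$, the implicit function theorem defines smooth effective equations of state $\mathcal P_i(r,\lambda)$, for $r$ near $K$, by
\begin{equation}
\label{lines}
\mathcal P_i\big(\rho+\lambda a_i(\rho),\lambda\big)=p(\rho)+\lambda b_i(\rho).
\end{equation}
Suppose that $\mathcal P_1=\mathcal P_2$ on $K$ for a sequence of nonzero values of $\lambda$ tending to zero. We must show that (i) or (ii) holds. By Taylor's theorem, $\mathcal P_1$ and $\mathcal P_2$ have a common Taylor series $\mathcal P$ in $\lambda$. The identities below are identities of formal series in $\lambda$, with coefficients smooth in $r$. A prime denotes $\partial_r$ and a dot $\partial_\lambda$.

Work on an open interval in $K$ where $F'\neq0$. Extend $a_i$ to $\lambda\neq0$ by keeping it constant on the lines $r=\rho+\lambda a_i(\rho)$, so that $\dot a_i=-a_ia_i'$. Differentiating Eq.~\eqref{lines} twice in $\lambda$ gives
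\begin{equation}
\label{asym}
\ddot{\mathcal P}+2a_i\dot{\mathcal P}'+a_i^2\mathcal P''=0,\qquad i=1,2.
\end{equation}
Put $U=(a_1+a_2)/2$, $V=(a_2-a_1)/2$ and $Q=\mathcal P''$. The series $V$ is invertible because $F'\neq0$. Equations~\eqref{asym} and the equations for $\dot a_i$ give
\begin{equation}
\label{sys}
\dot{\mathcal P}'=-UQ,\qquad \ddot{\mathcal P}=(U^2-V^2)Q,\qquad
\dot U=-UU'-VV',\qquad \dot V=-(UV)' .
\end{equation}
The first of these implies $\dot Q=-(UQ)'$. Compatibility of the first two requires $-\partial_\lambda(UQ)=[(U^2-V^2)Q]'$. After substituting $\dot U$ and $\dot Q$, this reduces to $3QVV'+V^2Q'=0$. Hence $N=QV^3$ is independent of $r$. Next,
\begin{equation}
\dot N=-V^3(UQ)'-3QV^2(UV)'=-4U'N-UN'=-4U'N .
\end{equation}
Differentiating in $r$, we obtain the two conditions
\begin{equation}
\label{two}
N'=0,\qquad NU''=0 .
\end{equation}

Now set $\lambda=0$. Equation~\eqref{lines} gives $\dot{\mathcal P}=b_1-a_1p'=FW'-WF'$, so $\dot{\mathcal P}'=Fp''-WF''$. The first equation of \eqref{sys} then reads $F''/F'=p''/2p'$. Thus $F'=kc$ with a constant $k\neq0$, and
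\begin{equation}
V=\frac{kW}{2c},\qquad U=V-F,\qquad N=\frac{k^3\nu}{4},\qquad \nu\equiv\frac{W^3c'}{c^2}.
\end{equation}
The first condition in \eqref{two} makes $\nu$ constant. Using $W'=1+c^2$ and $c'/c^2=\nu/W^3$, we find
\begin{equation}
U'=\frac k2\left(\frac1c-c-\frac{\nu}{W^2}\right),\qquad
U''=\frac{k\nu(1+c^2)}{2W^3}.
\end{equation}
The second condition becomes $k^4\nu^2(1+c^2)/(8W^3)=0$, so $\nu=0$. Both $c$ and $F'=kc$ are therefore constant on the interval.

If $F$ is not constant on $K$, choose a maximal interval of this kind in the interior of $K$. By continuity $F'$ is nonzero at its endpoints, so they must be the endpoints of $K$. This is case (ii). $\square$

\section{Independence of the choice of $\Lm$}
\label{appC}

We prove Theorem~\ref{main}.

\emph{Part (a).} The action \eqref{new} is $I[g,\Pi/\sqrt{-g}]+\int d^4x\,L^\sharp$. Its variation with respect to $q$, $\Pi$ and $g$ is
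\begin{align}
\delta S_{\rm new}=\int d^4x\,\bigg\{&\tfrac12\left(\sqrt{-q}\,T^{\mu\nu}[q,\psi]-\Pi^{\mu\nu}\right)\delta q_{\mu\nu}
+\left[X_{\mu\nu}+\tfrac12(g_{\mu\nu}-q_{\mu\nu})\right]\delta\Pi^{\mu\nu}\nonumber\\
&+\left(\frac{\delta I}{\delta g_{\mu\nu}}\bigg|_\Pi+\tfrac12\Pi^{\mu\nu}\right)\delta g_{\mu\nu}\bigg\},
\end{align}
which gives Eqs.~\eqref{eqq}--\eqref{eqg}. Equations~\eqref{eqPi} and \eqref{eqg} and the $\xi$ equations contain neither $L$ nor $\psi$.

Let $(g,\xi,q,\sigma,\psi_1)$ be a solution for $L_1$, and let $L_2$ be equivalent to $L_1$. The field $\psi_1$ solves the matter equations of $L_1$ on the metric $q$. By equivalence, some $\psi_2$ solves those of $L_2$ on $q$ with the same energy-momentum tensor. Equation~\eqref{eqq} then holds for $\psi_2$, so $(g,\xi,q,\sigma,\psi_2)$ is a solution for $L_2$. Exchanging $L_1$ and $L_2$ completes the proof.

\emph{Part (b).} On a fixed metric $g$, the $\Pi$ equation of $L^\sharp$ is $q=g$. The $q$ equation is then $\sigma^{\mu\nu}=T^{\mu\nu}[g,\psi]$, and the $\psi$ equations are those of $L$ on $g$. Hence $L^\sharp$ is equivalent to $L$, and an unambiguous prescription gives the same metrics for both.

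For $L^\sharp$, the function in Eq.~\eqref{presc} is
\begin{equation}
\ell^\sharp(k)=\tfrac12\sqrt{-g}\,\sigma^{\mu\nu}(k_{\mu\nu}-g_{\mu\nu}).
\end{equation}
It depends only on $g$ and $\sigma$, whatever $L$ is. Define $I[g,\xi,\sigma]=\mathcal F[g,\xi,\ell^\sharp]$. The action that the prescription assigns to $L^\sharp$ is then exactly \eqref{new}.

\emph{Part (c).} Here primes denote derivatives with respect to the metric argument of $L$, and indices are contracted in the evident way. With $\gamma=q-g$, Eqs.~\eqref{eqq} and \eqref{eqPi} read $\Pi=2L'(g+\gamma)$ and $\gamma=2X[g,\Pi/\sqrt{-g}]$. Since $X$ carries a factor $\lambda$, each coefficient of $\gamma$ is a local function of lower ones. This proves existence and uniqueness of the series.

In particular, $\gamma=2X[g,T]+O(\lambda^2)$ and $\Pi=2L'+2L''\gamma+O(\lambda^2)$. Therefore
\begin{align}
L^\sharp&=L(g+\gamma)-L'(g+\gamma)\,\gamma=L(g)-2L''XX+O(\lambda^3),\\
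I[g,\sigma]&=I[g,T]+4\int d^4x\,L''XX+O(\lambda^3).
\end{align}
Adding these gives Eq.~\eqref{counter}. $\square$

As a check, Eq.~\eqref{hess} gives $2(L_p''-L_\rho'')XX=\frac12\sqrt{-g}\,W(x^2/c_s^2-4y_\mu y^\mu)$. This is the mismatch \eqref{diffS}, which we derived independently in Appendix~\ref{appA}.

Finally, the argument for part (b) extends to unambiguous prescriptions that also contain the value of $L$, as $f(R,\Lm)$ actions do. Apply such a prescription to the equivalent Lagrangian $\Lambda=L^\sharp+\partial_\mu Y^\mu$, where $Y^\mu$ is a new vector density. The total action is a functional $\Phi[g,\xi,\sigma,\Lambda]$, and the $Y^\mu$ equation says that $\delta\Phi/\delta\Lambda$ is a constant $c_0$. On a contractible region, $Y^\mu$ can give $\Lambda$ any value. The equations are thus those of $\Phi+c_0\int d^4x\,(L^\sharp-\Lambda)$ with $\Lambda$ independent. Each sector with $c_0\neq0$ has the form \eqref{new}, with $I=\Phi/c_0-\int d^4x\,\Lambda$ and $\Lambda$ counted among the $\xi$. For $c_0=0$ the fields $\psi$ drop out of the equations.

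\end{document}
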